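\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,array}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\gtd}{\operatorname{gtd}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{{\bf GL}}
\newcommand{\g}{\mathfrak g}
\newcommand{\lu}{\mathfrak u}
\newcommand{\cH}{\mathcal H}
\newcommand{\CC}{\mathbb C}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Closed polygons and generic transitivity degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of {\sc V.~L.~Popov}'s theorem on the generic
transitivity degrees of solvable and reductive groups, including the
value of the degree for every $G/P$ with $G$ simple and $P$ maximal
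parabolic. An open orbit in $(G/P)^n$ forces all closed $n$-gons with
sides in the corresponding compact adjoint orbit to be congruent.
Noncongruent polygons are easily assembled from root subsystems of types
${\sf A}_1$ and ${\sf A}_2$. The proof needs no classification of
prehomogeneous vector spaces, no theory of quivers, and no decomposition
of tensor products.
\end{abstract}

\maketitle

\section{\bf Introduction}

The subject of this paper goes back to a question of {\sc M.~Burger}.

\begin{question}
Given a simple algebraic group $G$ and a maximal parabolic subgroup $P$,
when do the general triples of points of $G/P$ form a single $G$-orbit?
\end{question}

{\sc Popov} answered it in \cite{P} as part of the computation of the
following invariant. The ground field $k$ is algebraically closed of
characteristic $0$.

\begin{definition}
Let a connected linear algebraic group $G$ act on an irreducible variety
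$X$. We write $\gtd(G:X)$ for the supremum of the integers $n\geqslant0$
such that $G$ has an open orbit in $X^n$. For $G\neq\{1\}$, the
{\it generic transitivity degree} $\gtd(G)$ is the supremum of
$\gtd(G:X)$ over all nontrivial actions of $G$.
\end{definition}

Our aim is a new proof of the main theorem of \cite{P} and of its two
refinements. They carry the same numbers here as there.

\begin{theorem}\label{t1}
For a connected linear algebraic group $G\neq\{1\}$ the following hold.
\begin{enumerate}
\item[\rm(i)] $\gtd(G)\leqslant2$ for solvable $G$.
\item[\rm(ii)] $\gtd(G)=1$ for nilpotent $G$.
\item[\rm(iii)] Isogenous connected reductive groups have the same degree.
\item[\rm(iv)] $\gtd(Z\times S_1\times\dots\times S_d)=\max_j\gtd(S_j)$
for a torus $Z$ and simple groups $S_1,\dots,S_d$, $d\geqslant1$.
\item[\rm(v)] For simple $G$, the degree is the one listed in Table $1$.
\end{enumerate}
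\end{theorem}

\begin{center}
\begin{tabular}{c||c|c|c|c}
type of $G$ & ${\sf A}_l$ & ${\sf B}_l,{\sf C}_l,{\sf D}_l,{\sf E}_7$
& ${\sf E}_6$ & ${\sf E}_8,{\sf F}_4,{\sf G}_2$\\ \hline
$\gtd(G)$ & $l+2$ & $3$ & $4$ & $2$
\end{tabular}

\medskip Table 1
\end{center}

Here and below $l\geqslant3$ for ${\sf B}_l$, $l\geqslant2$ for
${\sf C}_l$, and $l\geqslant4$ for ${\sf D}_l$.

\begin{theorem}\label{t2}
Every connected nonabelian reductive group $G$ has a proper maximal
parabolic subgroup $P$ with $\gtd(G:G/P)=\gtd(G)$.
\end{theorem}

\begin{theorem}\label{t3}
Let $G$ be simple, and let $P_i$ be the maximal parabolic subgroup
attached to the $i$-th simple root. In type ${\sf A}_l$, the number
$\gtd(G:G/P_i)$ is the largest integer strictly less than
$(l+1)^2/\bigl(i(l+1-i)\bigr)$. In the other types it equals $2$, with
the exceptions listed in Table $2$.
\end{theorem}

\begin{center}
\begin{tabular}{c||c|c|c|c}
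type of $G$ & ${\sf B}_l,{\sf C}_l$ & ${\sf D}_l$ & ${\sf E}_6$
& ${\sf E}_7$\\ \hline
$i$ & $1,l$ & $1,l-1,l$ & $1,6$ & $7$\\ \hline
$\gtd(G:G/P_i)$ & $3$ & $3$ & $4$ & $3$
\end{tabular}

\medskip Table 2
\end{center}

The hard part is the upper bounds in Theorem~\ref{t3}. In \cite{P} most
of them are obtained by decomposing the nilradical of $P_i$ under a Levi
subgroup and consulting the classifications of irreducible, simple and
$2$-simple prehomogeneous vector spaces. The subgroups $P_i$ that are
not conjugate to their opposites are handled there with further tools:
decompositions of tensor products, for one of which a computer algebra
system is offered, and theorems of {\sc V.~Kac} on quivers.

We argue differently. Over $\CC$, view $G/P_i$ as the orbit of the
fundamental weight $\varpi_i$ under a maximal compact subgroup $K$. If
$(G/P_i)^n$ has an open $G$-orbit, then all $n$-tuples in
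$K\cdot\varpi_i$ with sum zero are $K$-conjugate
(Proposition~\ref{rigid}). Now a root of ${\sf A}_2$ is a side of two
different equilateral triangles. One lies in a Cartan subalgebra, so its
sides commute. The other spans a copy of $\mathfrak{sl}_2$, so its sides
do not. This contrast produces every value $2$ in Theorem~\ref{t3},
whether or not $P_i$ is conjugate to its opposite. The upper bound $3$
comes from exchanging two sides of a quadrilateral.

\begin{remark}
The following ideas are borrowed. Proposition~\ref{rigid} is the compact
counterpart of \cite[Theorem~6(i)]{P}; the passage between invariants in
tensor products and Hermitian tuples with sum zero is familiar from
Horn's problem, see \cite{Kn}. The plan of Section~\ref{general} and the
use of Levi subgroups for lower bounds come from \cite{P}.
Section~\ref{secA} is the argument of {\sc A.~Schofield} given in
\cite{P}, freed from Kac's theorems; its two moves are castling
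transforms \cite{SK}. What is new, as far as I know, is the criterion of
Proposition~\ref{tri} and the derivation of the upper bounds from
polygons. No result of \cite{P} is assumed. Its Theorems 4--6, on Levi
subgroups and tensor products, are not needed and are not reproved.
\end{remark}

\begin{remark}
Type ${\sf A}_l$ was generalized by elementary methods in \cite{CHZ}.
Nonmaximal parabolic subgroups in the other types were treated in
\cite{D}, which takes Theorem~\ref{t3} as input. The normal form used in
Step~3 of Section~\ref{secBCD} for odd $l$ also occurs there. As noted in
\cite{D}, the lower bound $3$ in Table 2 follows from the classification
in \cite{Li} as well; we prove it directly. For Lemma~\ref{par} in
arbitrary characteristic see \cite{KR}, where it is deduced from a
theorem of {\sc J.~Brundan}.
\end{remark}

\section{\bf Conventions, notation, and quoted results}

Subgroups are closed. A simple group is connected and nonabelian, and may
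have a finite center. The root system is denoted by $\Phi$ and the Weyl
group by $W$. The simple roots $\alpha_j$, fundamental weights
$\varpi_j$, coordinates $\ve_j$ and scalar product $(\ ,\ )$ are those of
the plates in \cite{Bou}. A root subsystem $\Psi\subseteq\Phi$ is
{\it closed} if $(\Psi+\Psi)\cap\Phi\subseteq\Psi$.

Beyond the basics of algebraic groups and their invariants, we use three
classical theorems on a connected reductive group $G$ with Lie algebra
$\g$.

\begin{enumerate}
\item[(BT)] ({\sc Borel--Tits}, see \cite[30.3]{Hu}.) A subgroup of $G$
with nontrivial unipotent radical lies in a proper parabolic subgroup.

\item[(R)] ({\sc Richardson}, \cite{Ri}.) A parabolic subgroup has an
open orbit in the Lie algebra of its unipotent radical.

\item[(KN)] ({\sc Kempf--Ness}, \cite{KN}.) Let $k=\CC$, let $K$ be a
maximal compact subgroup of $G$, and let $V$ be a finite-dimensional
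$G$-module with a $K$-invariant Hermitian product $\langle\ ,\ \rangle$.
Call $v\in V$ {\it balanced} if $\langle\xi v,v\rangle=0$ for all
$\xi\in\g$. Then the $G$-orbit of a balanced vector is closed, and the
balanced vectors in it form one $K$-orbit.
\end{enumerate}

\section{\bf General properties of the generic transitivity degree}
\label{general}

An open orbit in $X^n$ projects onto an open orbit in $X^{n-1}$, and it
can exist only if $n\dim X\leqslant\dim G$. If $X$ has an open orbit,
replacing $X$ by this orbit does not change $\gtd(G:X)$. Hence $\gtd(G)$
is the maximum of $\gtd(G:G/H)$ over the proper subgroups $H$, and it is
at least $1$. Enlarging $H$ cannot decrease $\gtd(G:G/H)$.

\begin{proposition}\label{solv}
If $G$ is solvable, then $\gtd(G)\leqslant2$. If $G$ is nilpotent, then
$\gtd(G)=1$.
\end{proposition}

\begin{proof}
Let $X=G/H$ with $H\neq G$. Enlarging $H$, we may assume that no proper
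subgroup of larger dimension contains $H$. Dividing by the kernel, we may
assume that the action on $X$ is faithful.

Write $G=TG_u$ with $T$ a maximal torus and $G_u$ the unipotent radical.
If $G_u$ is trivial, let $N$ be a one-dimensional subtorus. Otherwise let
$N$ be the exponential of a $T$-stable line in the center of
${\rm Lie}\,G_u$. Then $N$ is connected, one-dimensional and normal, and
it is central if $G$ is nilpotent.

By faithfulness $N\not\subseteq H$, so $NH=G$. Thus $N$ is transitive on
$X$, and $\dim X=1$. An element of $H$ commuting with $N$ therefore fixes
all of $X$ and is trivial. So $H$ embeds in $\GL({\rm Lie}\,N)={\bf G}_m$,
and $H$ is trivial in the nilpotent case. This gives $\dim G\leqslant2$,
respectively $\dim G=1$, and it remains to use
$n\dim X\leqslant\dim G$.
\end{proof}

\begin{lemma}\label{par}
Let $H$ be a proper subgroup of a connected reductive group $G$. If $H$
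is parabolic, then $\gtd(G:G/H)\geqslant2$. If $H$ lies in no proper
parabolic subgroup, then $\gtd(G:G/H)=1$.
\end{lemma}

\begin{proof}
An open orbit in $(G/H)^2$ is the same as an open double coset $HgH$ in
$G$. So the first claim follows from the Bruhat decomposition.

In the second case $H$ is reductive by (BT). By Chevalley's theorem, $H$
is the stabilizer of a line in a $G$-module $V$. An $H$-equivariant
projector onto this line is an element of $\End V$ fixed by $H$ but not
by $G$. Hence some nontrivial simple $G$-module $E$ has an $H$-fixed
vector $v\neq0$. By complete reducibility, $E^*$ has an $H$-fixed vector
$\varphi\neq0$. The function $g\mapsto\varphi(gv)$ is constant on double
cosets. It is not constant on $G$, because $Gv$ spans $E$ and $\varphi$
is not $G$-fixed. So no double coset is open.
\end{proof}

\section{\bf Maximal parabolic subgroups and polygons}\label{poly}

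In Sections \ref{poly}--\ref{secEFG} the group $G$ is simple of rank $l$,
with maximal torus $T\subset P_i$. We put
\[
X=G/P_i,\qquad \varpi=\varpi_i,\qquad \tau_i=\gtd(G:X).
\]
By Lemma~\ref{par}, $\tau_i\geqslant2$. The center acts trivially on $X$,
so we may replace $G$ by any isogenous group. Symmetric nodes of the
Dynkin diagram have the same $\tau_i$.

We may also take $k=\CC$. Indeed, the action on $X$ is defined over
$\mathbb Q$, and the orbit of $x\in X^n$ is open exactly when the tangent
map $\g\to T_x(X^n)$ is onto. This condition defines an open subscheme
over $\mathbb Q$, whose emptiness does not depend on $k$.

We begin with the source of our lower bounds.

\begin{lemma}\label{low}
Let $\mu_1,\dots,\mu_m\in W\varpi$ have sum $0$. Let $M\supseteq T$ be
the connected reductive subgroup whose roots are those orthogonal to all
$\mu_j$. Suppose that $\dim G-\dim M=m\dim X$ and that $M$ has an open
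orbit in $\mathfrak n=\bigoplus_{(\mu_m,\alpha)<0}\g_\alpha$. Then
$\tau_i\geqslant m+1$.
\end{lemma}

\begin{proof}
Let $x_j\in X$ be the $T$-fixed point whose stabilizer has the roots
$\alpha$ with $(\mu_j,\alpha)\geqslant0$. As $\sum\mu_j=0$, the
stabilizer of $(x_1,\dots,x_m)$ has identity component $M$. The map
$y\mapsto\exp(y)x_m$ is an $M$-equivariant open embedding of
$\mathfrak n$ in $X$, so some orbit $M\cdot x$ is open in $X$. The
stabilizer of $(x_1,\dots,x_m,x)$ then has dimension
$\dim M-\dim X=\dim G-(m+1)\dim X$.
\end{proof}

Let $L\supseteq T$ be the Levi subgroup of $P_i$, and let $\lu$ be the
Lie algebra of the unipotent radical of $P_i$.

\begin{corollary}\label{three}
Suppose that $-\varpi\in W\varpi$. If $L$ has an open orbit in $\lu$, and
in particular if $\lu$ is abelian, then $\tau_i\geqslant3$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{low} to the pair $\varpi,-\varpi$. An abelian unipotent
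radical acts trivially on $\lu$, so in that case the open orbit given by
(R) is an $L$-orbit.
\end{proof}

We turn to upper bounds. Take $G$ simply connected, and choose a maximal
compact subgroup $K$ in which $K\cap T$ is a maximal torus. Put
$\cH=\sqrt{-1}\,{\rm Lie}\,K$. A positive multiple of the Killing form
identifies the real span of $\Phi$ with $\cH\cap{\rm Lie}\,T$ and extends
$(\ ,\ )$ to $\g$. Thus
\[
[\lambda,x]=(\lambda,\alpha)x\qquad
\text{for }\lambda\in\mathbb R\Phi,\ x\in\g_\alpha,
\]
and $W\varpi$ lies in the adjoint orbit $K\cdot\varpi\subset\cH$. The
form is positive definite on $\cH$, so it defines a $K$-invariant
Hermitian norm $\|\ \|$ on $\g=\cH\otimes\CC$.

\begin{definition}
An {\it $n$-gon} is a sequence $(a_1,\dots,a_n)$ of elements of
$K\cdot\varpi$ with sum $0$. Two $n$-gons are {\it congruent} if they lie
in one $K$-orbit in $\cH^n$.
\end{definition}

\begin{proposition}\label{rigid}
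If $\tau_i\geqslant n$, then any two $n$-gons are congruent.
\end{proposition}

\begin{proof}
Let $E$ be the simple $G$-module of highest weight $\varpi$, with a
$K$-invariant Hermitian product, and let $e$ be a unit highest weight
vector. Then
\begin{equation}\label{moment}
\langle\xi ge,ge\rangle=(g\cdot\varpi,\xi)\qquad
\text{for }g\in K,\ \xi\in\g.
\end{equation}
Indeed, by invariance we may take $g=1$, and then the two sides agree on
${\rm Lie}\,T$ and vanish on the root spaces.

To an $n$-gon with sides $a_j=g_j\cdot\varpi$, $g_j\in K$, attach the
vector $v=g_1e\otimes\dots\otimes g_ne$. By \eqref{moment},
$\langle\xi v,v\rangle=(\sum a_j,\xi)=0$, so $v$ is balanced. Let
$v'=g'_1e\otimes\dots\otimes g'_ne$ be attached to a second $n$-gon
$(a'_j)$. The lines $\CC v$ and $\CC v'$ are points of
$X^n\subseteq{\bf P}(E^{\otimes n})$. Let $\CC u$ be a point of the open
orbit in $X^n$. Then $v$ and $v'$ lie in the closure of $G\cdot\CC u$.

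Let $\pi:E^{\otimes n}\to\CC^r$ be given by homogeneous generators, of
positive degrees, of the algebra of $G$-invariants. It separates closed
orbits. The map $t\mapsto\pi(tu)$ is constant or finite, so its image is
closed. Hence $\pi(v)=\pi(tu)$ and $\pi(v')=\pi(t'u)$ for some
$t,t'\in\CC$. By (KN) the orbits of $v$ and $v'$ are closed. They differ
from $\{0\}$, so $t,t'\neq0$.

By homogeneity, $\pi(v')=\pi(cv)$ for $c=t'/t$. The vectors $v'$ and $cv$
are both balanced, so their closed orbits coincide, and (KN) gives
$v'=g(cv)$ with $g\in K$. Consequently the unit vectors $g'_je$ and
$gg_je$ are proportional for every $j$. Now \eqref{moment} yields
$a'_j=g\cdot a_j$.
\end{proof}

\begin{corollary}\label{quad}
If $\mu_1,\dots,\mu_4\in W\varpi$ have sum $0$ and
$(\mu_1,\mu_2)\neq(\mu_1,\mu_3)$, then $\tau_i\leqslant3$. In particular,
$\tau_i\leqslant3$ whenever $-\varpi\in W\varpi$.
\end{corollary}

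\begin{proof}
The $4$-gons $(\mu_1,\mu_2,\mu_3,\mu_4)$ and $(\mu_1,\mu_3,\mu_2,\mu_4)$
are not congruent. For the last claim take
$(\varpi,\varpi,-\varpi,-\varpi)$.
\end{proof}

\begin{definition}
A pair $(\lambda,\Psi)$ is {\it admissible} if $\Psi$ is a closed
subsystem of $\Phi$ whose irreducible components have type ${\sf A}_1$ or
${\sf A}_2$, and $\lambda\in W\varpi\cap\mathbb R\Psi$. For such a pair
put
\[
s(\lambda,\Psi)=\sum_{\{\pm\beta\}}\frac{(\lambda,\beta)^4}{(\beta,\beta)},
\]
where the sum runs over the components $\{\pm\beta\}$ of type ${\sf A}_1$.
\end{definition}

\begin{proposition}\label{tri}
If $s$ takes two different values on admissible pairs, then $\tau_i=2$.
\end{proposition}

\begin{proof}
By Proposition~\ref{rigid}, it suffices to construct for each admissible
pair a $3$-gon $(\lambda,b,c)$ with
$\|[\lambda,b]\|^2=\frac34s(\lambda,\Psi)$.

Let $\Psi_j$ be the components of $\Psi$, and write
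$\lambda=\sum\lambda_j$ with $\lambda_j\in\mathbb R\Psi_j$. The root
spaces of $\Psi_j$ generate a subalgebra $\g_j$ isomorphic to
$\mathfrak{sl}_2$ or $\mathfrak{sl}_3$. It is the complexified Lie
algebra of a connected subgroup $K_j$ of $K$. The $\g_j$ are pairwise
orthogonal, and they commute because $\Psi$ is closed. We choose
$b_j,c_j\in K_j\cdot\lambda_j$ with $\lambda_j+b_j+c_j=0$ as follows.

If $\Psi_j$ has type ${\sf A}_2$, let $b_j,c_j$ be the images of
$\lambda_j$ under the two rotations of order $3$ in its Weyl group. Then
$[\lambda_j,b_j]=0$.

If $\Psi_j=\{\pm\beta\}$, then $K_j$ acts on the three-dimensional
Euclidean space $\cH\cap\g_j$ as the full group of rotations. Take
$y\in\cH\cap(\g_\beta+\g_{-\beta})$ with
$\|y\|^2=\frac34\|\lambda_j\|^2$, and put $b_j=-\frac12\lambda_j+y$,
$c_j=-\frac12\lambda_j-y$. Both have the same length as $\lambda_j$, and
\[
\|[\lambda_j,b_j]\|^2=(\lambda,\beta)^2\|y\|^2
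=\frac34\,\frac{(\lambda,\beta)^4}{(\beta,\beta)}.
\]

The sums $b=\sum b_j$ and $c=\sum c_j$ lie in
$K\cdot\lambda=K\cdot\varpi$, and $[\lambda,b]$ is the orthogonal sum of
the $[\lambda_j,b_j]$. So $(\lambda,b,c)$ is the required $3$-gon.
\end{proof}

\begin{corollary}\label{root}
Let $(\lambda,\Psi)$ be admissible. If the orthogonal projection of
$\lambda$ to the plane of some component of type ${\sf A}_2$ is a root
$\beta$ of this component, then $\tau_i=2$.
\end{corollary}

\begin{proof}
Replace this component by $\{\pm\beta\}$. The pair remains admissible,
and $s$ strictly increases.
\end{proof}

\section{\bf\boldmath $\gtd(G:G/P_i)$ for $G$ of type ${\sf A}_l$}
\label{secA}

\begin{proposition}\label{pA}
For $0<i<n$ and $d\geqslant1$, the group ${\bf SL}_n$ has an open orbit
in $\Gr(i,n)^d$ if and only if $di(n-i)<n^2$.
\end{proposition}

\begin{proof}
Fix $d$. Call a pair $(n,i)$ of arbitrary positive integers {\it good} if
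$\GL_n\times\GL_i^d$ has an open orbit in
$({\rm Mat}_{n\times i})^d={\rm Mat}_{n\times di}$. Put
\[
q(n,i)=n^2-di(n-i)=di^2-n(di-n).
\]
We show that $(n,i)$ is good if and only if $q(n,i)>0$.

{\it Step} 1. Let $i<n$. Passing to the column spaces of the $d$ blocks,
we see that $(n,i)$ is good exactly when $\GL_n$, or equivalently
${\bf SL}_n$, has an open orbit in $\Gr(i,n)^d$. So our claim implies the
proposition. Taking annihilators of subspaces shows that $(n,i)$ is good
if and only if $(n,n-i)$ is.

Let $n<di$. Passing to the row space, we see that $(n,i)$ is good exactly
when $\GL_i^d$ has an open orbit in $\Gr(n,di)$. Taking annihilators
shows that $(n,i)$ is good if and only if $(di-n,i)$ is. Neither of the
two moves changes $q$.

{\it Step} 2. The number $q$ is the dimension of the group minus that of
the space, and a one-dimensional group of scalars acts trivially. So
$q>0$ for good pairs.

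Conversely, let $q>0$, and use induction on $n+i$. If $n\leqslant i$,
then $\GL_i^d$ alone has an open orbit. If $n\geqslant di$, then $\GL_n$
alone has one. Otherwise both moves are available. Since
\[
0<2q=n(2n-di)+di(2i-n),
\]
we have $di-n<n$ or $n-i<i$. So one of the moves decreases $n+i$.
\end{proof}

\section{\bf\boldmath $\gtd(G:G/P_i)$ for $G$ of types ${\sf B}_l$,
${\sf C}_l$, ${\sf D}_l$}\label{secBCD}

\begin{proposition}\label{pBCD}
In types ${\sf B}_l$, ${\sf C}_l$, ${\sf D}_l$ we have $\tau_i=3$ at the
end nodes of the Dynkin diagram, and $\tau_i=2$ at the other nodes.
\end{proposition}

\begin{proof}
{\it Step} 1. Let $2\leqslant i\leqslant l-1$, with $i\leqslant l-2$ in
type ${\sf D}_l$. Then $\varpi=\ve_1+\dots+\ve_i$ is $W$-conjugate to
\[
\lambda=(\ve_1-\ve_2)+\sum_{j=4}^{i+1}\ve_j.
\]
Let $\Psi$ have the component $\{\ve_p-\ve_q\mid p,q\leqslant3,\ p\neq q\}$
of type ${\sf A}_2$, and the components $\{\pm(\ve_j+\ve_{j+1})\}$ for
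even $j$ with $4\leqslant j\leqslant i$. If $i$ is odd, the term
$\ve_{i+1}$ is left over. In that case add to $\Psi$ the roots
$\pm\ve_{i+1}$ in type ${\sf B}_l$, the roots $\pm2\ve_{i+1}$ in type
${\sf C}_l$, and the four roots $\pm\ve_{i+1}\pm\ve_{i+2}$ in type
${\sf D}_l$.

No sum of two roots from different components is a root, so
$(\lambda,\Psi)$ is admissible. Corollary~\ref{root} applies with
$\beta=\ve_1-\ve_2$ and gives $\tau_i=2$.

{\it Step} 2. We show that $\tau_i\leqslant3$ for all $i$. By
Corollary~\ref{quad} we may assume $-\varpi\notin W\varpi$. Then the type
is ${\sf D}_l$ with odd $l\geqslant5$, and by symmetry we may take $i=l$.
The orbit $W\varpi$ consists of the vectors $\frac12\sum\pm\ve_j$ with an
even number of minus signs. Put $\sigma=\ve_4+\dots+\ve_l$. As $l-3$ is
even, this orbit contains
\begin{align*}
\mu_1&=\tfrac12(\ve_1+\ve_2+\ve_3+\sigma),&
\mu_2&=\tfrac12(\ve_1-\ve_2-\ve_3+\sigma),\\
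\mu_3&=\tfrac12(-\ve_1+\ve_2-\ve_3-\sigma),&
\mu_4&=\tfrac12(-\ve_1-\ve_2+\ve_3-\sigma).
\end{align*}
Their sum is $0$, and $(\mu_1,\mu_2)-(\mu_1,\mu_3)=(l-3)/2\neq0$. So
Corollary~\ref{quad} applies again.

{\it Step} 3. We show that $\tau_i\geqslant3$ at the end nodes. In the
first three cases below $-\varpi\in W\varpi$, and we use
Corollary~\ref{three}.

For $({\sf B}_l,1)$, $({\sf C}_l,l)$ and $({\sf D}_l,1)$, the algebra
$\lu$ is abelian.

For $({\sf C}_l,1)$, the group $L={\bf G}_m\times{\bf Sp}_{2l-2}$ acts on
$\lu=\CC^{2l-2}\oplus\CC$ by $(t,g)(v,c)=(tgv,t^2c)$. It is transitive on
the set where $v\neq0$ and $c\neq0$.

For $({\sf B}_l,l)$, take $G={\bf SO}_{2l+1}$. Then $L=\GL_l$ and
$\lu=\CC^l\oplus\bigwedge^2\CC^l$. A general element $(v,\omega)$ of
$\lu$ has the form
\[
v=f_l,\qquad \omega=\sum_{1\leqslant j\leqslant l/2}f_{2j-1}\wedge f_{2j}
\]
in some basis $f_1,\dots,f_l$. For even $l$ this holds because
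${\bf Sp}_l$ is transitive on nonzero vectors. For odd $l$ it holds
because $\omega$ is a nondegenerate bivector in a hyperplane not
containing $v$. So $L$ has an open orbit in $\lu$.

For $({\sf D}_l,l-1)$ and $({\sf D}_l,l)$, the variety $X$ is one family
of maximal isotropic subspaces of $\CC^{2l}$. Intersecting them with a
nondegenerate hyperplane identifies $X$, equivariantly for
${\bf SO}_{2l-1}$, with the variety of maximal isotropic subspaces of
$\CC^{2l-1}$. By the previous case, the subgroup ${\bf SO}_{2l-1}$
already has an open orbit in $X^3$.
\end{proof}

\section{\bf\boldmath $\gtd(G:G/P_i)$ for $G$ of type ${\sf E}_6$}

\begin{proposition}\label{pE6}
In type ${\sf E}_6$ we have $\tau_1=\tau_6=4$, and $\tau_i=2$ for
$2\leqslant i\leqslant5$.
\end{proposition}

\begin{proof}
{\it Step} 1. Let $2\leqslant i\leqslant5$. The coefficient
$(\varpi,\delta)$ of $\alpha_i$ in a root $\delta$ is at least $2$ when
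$\delta$ is the highest root. Choose a root $\delta$ of least height with
$(\varpi,\delta)\geqslant2$. Subtracting some simple root from $\delta$
gives a root $\gamma$. By minimality, $\delta=\alpha_i+\gamma$ and
$(\varpi,\gamma)=1$. The roots $\alpha_i,\gamma$ generate a subsystem of
type ${\sf A}_2$. Each of them has scalar product $1$ with both $\varpi$
and $\delta$, so the projection of $\varpi$ to their plane is $\delta$.

All subsystems of type ${\sf A}_2$ are $W$-conjugate. Indeed, each is the
intersection of $\Phi$ with a plane, so it is conjugate to one given by
an edge of the Dynkin diagram, and adjacent edges are conjugate inside
${\sf A}_3$. Removing the branch node from the extended diagram gives a
closed subsystem of type $3{\sf A}_2$. Hence our ${\sf A}_2$ is a
component of such a subsystem $\Psi$. As $\Psi$ has rank $6$, the pair
$(\varpi,\Psi)$ is admissible, and Corollary~\ref{root} gives $\tau_i=2$.

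{\it Step} 2. By symmetry it remains to treat $i=1$. Here $\dim X=16$ and
$\dim G=78$, so $\tau_1\leqslant4$.

Put $z=\frac13(\ve_8-\ve_7-\ve_6)$. Then $\varpi_1=2z$, and $W\varpi_1$
contains $-\varpi_6=-z-\ve_5$. Changing the signs of $\ve_4$ and $\ve_5$
shows that it contains $-z+\ve_5$ too. We apply Lemma~\ref{low} to
\[
\mu_1=2z,\qquad\mu_2=-z+\ve_5,\qquad\mu_3=-z-\ve_5.
\]
The roots of $M$ are $\pm\ve_p\pm\ve_q$ with $p<q\leqslant4$, so
$\dim M=30=78-3\cdot16$. We have $\mathfrak n=V\oplus S$, where $V$ has
the weights $\ve_5\pm\ve_p$, $p\leqslant4$, and $S$ has the weights
$\frac12(3z+\ve_5\pm\ve_1\pm\dots\pm\ve_4)$ with an even number of minus
signs. These are the vector module and a half-spinor module of
${\bf Spin}_8$. The center of $M$ scales them independently, since
$\ve_5$ and $3z+\ve_5$ are linearly independent.

The nonisotropic vectors of $V$ form one $M$-orbit. The stabilizer of
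such a vector induces on $S$ a group containing the scalars and
${\bf Spin}_7$, the latter in its spinor representation with weights
$\frac12(\pm1,\pm1,\pm1)$. Let $v_+,v_-\in S$ be highest and lowest
weight vectors, and consider the tangent space at $v_++v_-$ to the orbit
of this group. The scalars and the Cartan subalgebra contribute $v_+$ and
$v_-$. The six short root vectors contribute the other six weight
vectors. So this orbit is open in $S$. Hence $M$ has an open orbit in
$\mathfrak n$, and $\tau_1\geqslant4$.
\end{proof}

\section{\bf\boldmath $\gtd(G:G/P_i)$ for $G$ of type ${\sf E}_7$}

\begin{proposition}\label{pE7}
In type ${\sf E}_7$ we have $\tau_7=3$, and $\tau_i=2$ for $i\leqslant6$.
\end{proposition}

\begin{proof}
{\it Step} 1. We have $-1\in W$, and $\lu$ is abelian for $i=7$. So
$\tau_7=3$ by Corollaries~\ref{three} and~\ref{quad}.

{\it Step} 2. Put $\theta=\ve_8-\ve_7$. The roots $\pm\ve_p\pm\ve_q$,
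$p<q\leqslant6$, and $\pm\theta$ form a closed subsystem
${\sf D}_6+{\sf A}_1$. The weight $\varpi_1=\theta$ is a root. The weights
\[
\varpi_2=\theta+\tfrac12(\ve_1+\dots+\ve_6),\qquad
\varpi_3=\tfrac32\theta+\tfrac12(-\ve_1+\ve_2+\dots+\ve_6)
\]
have scalar product $1$ with the root
$\rho=\frac12(\theta+\ve_1+\ve_2+\ve_3-\ve_4-\ve_5-\ve_6)$, so the
reflection in $\rho$ subtracts $\rho$ from them. Writing $\sim$ for
$W$-conjugacy, we get
\begin{align*}
\varpi_1&\sim\ve_5+\ve_6,&
\varpi_4&=2\theta+\ve_3+\ve_4+\ve_5+\ve_6,\\
\varpi_2&\sim\tfrac12\theta+\ve_4+\ve_5+\ve_6,&
\varpi_5&=\tfrac32\theta+\ve_4+\ve_5+\ve_6,\\
\varpi_3&\sim\theta-\ve_1+\ve_4+\ve_5+\ve_6,&
\varpi_6&=\theta+\ve_5+\ve_6.
\end{align*}
Thus each of these weights is conjugate to $c\theta+\ve_1+\dots+\ve_j$
for some $c\in\mathbb Q$ and $2\leqslant j\leqslant4$. Let
$(\lambda,\Psi)$ be the pair constructed in Step~1 of
Section~\ref{secBCD} for the $j$-th node of ${\sf D}_6$. Then
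$(\lambda+c\theta,\Psi\cup\{\pm\theta\})$ is admissible for ${\sf E}_7$,
and Corollary~\ref{root} applies to it.
\end{proof}

\section{\bf\boldmath $\gtd(G:G/P_i)$ for $G$ of types ${\sf E}_8$,
${\sf F}_4$, ${\sf G}_2$}\label{secEFG}

\begin{proposition}\label{pEFG}
In types ${\sf E}_8$, ${\sf F}_4$, ${\sf G}_2$ we have $\tau_i=2$ for
all $i$.
\end{proposition}

\begin{proof}
The extended Dynkin diagrams give a closed subsystem $\Psi$ of rank $l$
with all components of type ${\sf A}_2$, namely
\[
4{\sf A}_2\subset{\sf E}_6+{\sf A}_2\subset{\sf E}_8,\qquad
2{\sf A}_2\subset{\sf F}_4,\qquad {\sf A}_2\subset{\sf G}_2.
\]
There is also a closed subsystem $\Psi'$ of type $l{\sf A}_1$. In
${\sf E}_8$ and ${\sf F}_4$ take the roots $\pm\ve_{2j-1}\pm\ve_{2j}$, and
in ${\sf G}_2$ take two orthogonal roots and their negatives. Both
$(\varpi,\Psi)$ and $(\varpi,\Psi')$ are admissible, and
$s(\varpi,\Psi)=0<s(\varpi,\Psi')$. So Proposition~\ref{tri} applies.
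\end{proof}

\section{\bf Proofs of Theorems \ref{t1}--\ref{t3}}

\begin{proof}[Proof of Theorem~{\rm\ref{t3}}]
Propositions~\ref{pA}--\ref{pEFG} cover all types. In type ${\sf A}_l$
take $n=l+1$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{t2}}]
The group $G$ has proper parabolic subgroups, so $\gtd(G)\geqslant2$ by
Lemma~\ref{par}. Choose $H\neq G$ with $\gtd(G:G/H)=\gtd(G)$. By the same
lemma, $H$ lies in a proper maximal parabolic subgroup $P$. Then
$\gtd(G:G/H)\leqslant\gtd(G:G/P)\leqslant\gtd(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{t1}}]
Proposition~\ref{solv} gives (i), (ii), and also (iii) for tori. Let $G$
be reductive and nonabelian. A maximal parabolic subgroup $P$ contains
the center and all simple factors but one, and these act trivially on
$G/P$. By Theorem~\ref{t2}, $\gtd(G)$ is therefore the largest of the
numbers $\tau_i$ attached to the simple factors of $G$. These numbers
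depend only on the Dynkin diagram, which proves (iii) and (iv).

Outside type ${\sf A}_l$, statement (v) can now be read off from
Theorem~\ref{t3}. In type ${\sf A}_l$, the fraction
$(l+1)^2/\bigl(i(l+1-i)\bigr)$ is largest for $i=1$, where it equals
$l+2+1/l$. The largest integer strictly below this number is $l+2$.
\end{proof}

\end{document}
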